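\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\radius}{\mathrm{radius}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{vol}}

\title{A Delaunay Multifiltration of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show how a single complex can represent the offsets of all sublevel sets of a vector-valued function on a point set.
For $n$ points in general position in $\R^d$ and a function with values in $\R^m$, the complex has $O(n^{\lceil (d+m)/2\rceil})$ simplices.
The expected time to build it matches this bound, apart from an initial sort.
Earlier Delaunay constructions handle only $m\le 2$.
We prove that, for every $d$ and $m$, no complex with one birth time per cell is asymptotically smaller in the worst case.
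The method is to vary weights in $m$ time directions and keep the flips as simplices, so that the result is dual to a Voronoi diagram in $d+m$ dimensions.
For random points and $m=1$, we also show that the size is nearly linear for all functions at once.
\end{abstract}

\section{Introduction}

Point sets often come with measurements attached, such as a density estimate, a time stamp, or the concentration of a chemical.
Given $m$ measurements per point, one can put a threshold on each, discard the points that exceed a threshold, and grow balls around the rest.
The resulting spaces depend on $m+1$ parameters and are a basic object of multiparameter persistent homology~\cite{CZ}.
Restricting one measurement $f$ to an interval already takes two thresholds, one for $f$ and one for $-f$.
The \v{C}ech complex represents all of these spaces, but it has exponentially many simplices.
When there are no measurements, the Delaunay triangulation does the same job with $O(n^{\lceil d/2\rceil})$ simplices~\cite{ELZ}.
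It does not adapt directly to thresholds, because admitting a new point destroys old Delaunay simplices.

Alonso, Kerber, Lam, and Lesnick~\cite{AKLL} overcame this obstacle for $m=1$, and together with Rathod~\cite{AKLLR} they treated $m=2$.
A recent alternative for $m=1$, aimed at large inputs, is the Flood bifiltration~\cite{CDT}.
To our knowledge, two questions have remained open.
Is there a Delaunay construction for an arbitrary number of measurements, and how small can an exact representation be?
We answer both, with the following bounds.
\begin{center}
\begin{tabular}{lll}
 & size & time\\ \hline
$m=1$ \cite{AKLL} & $O(n^{\lceil (d+1)/2\rceil})$ & $O(n^{\lceil d/2\rceil+1})$\\
$m=2$ \cite{AKLLR} & $O(n^{\lceil (d+1)/2\rceil+1})$ & $O(n^{\lceil d/2\rceil+2})$\\
every $m$, this paper & $\Theta(n^{\lceil (d+m)/2\rceil})$ & $O(n\log n+n^{\lceil (d+m)/2\rceil})$ expected
\end{tabular}
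\end{center}
For $m=2$, this saves a factor of $n$ in time in every dimension and a factor of $n$ in size in even dimensions.
The lower bound applies to every complex that has one birth time per cell and the correct Euler characteristics.

Our starting point is Sheehy's sparse Delaunay filtration~\cite{Sheehy}.
He passes between the Delaunay triangulations of nested samples by changing weights over time, and he retains each flip as a $(d+1)$-simplex.
The Voronoi cells sweep out regions of space-time, and the Nerve Theorem applies to those regions.
His goal is to approximate a one-parameter filtration.
Here the samples are only partially ordered, so we give each measurement its own direction of time.
Two consequences follow.
The swept cells still form a good cover, which gives correctness.
Also, the weights can be taken to be linear in the time variables, so all of the flips appear on one convex polyhedron.
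This gives both the size bound and the algorithm.

Several ingredients come from earlier work.
For $m=1$ our complex is the incremental Delaunay complex of~\cite{AKLL}, and we claim no novelty for the complex itself when $m\le 2$.
Its definition combines the selective Delaunay complexes of Bauer and Edelsbrunner~\cite{BE} with Scarf's complex~\cite{Scarf}.
Bauer and Edelsbrunner also showed, for $m=0$, that Delaunay simplices may be ordered by their smallest enclosing balls.
The use of exponential coordinates to turn orthants into halfspaces follows Bayer, Peeva, and Sturmfels~\cite{BPS}.
Our lower bound joins arcs like those of Edelsbrunner and Pach~\cite{EP} with the staircases used to count maximal empty orthants~\cite{KRSV}.
The analysis for random points uses Macbeath regions~\cite{BL,AFM} in the manner of the witness--collector method~\cite{DGG}.

\section{Background}

\subsection{Distances, Points, and Functions}

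Throughout, $d\ge1$ and $m\ge1$ are constants, $P$ is a set of $n\ge d+2$ points in $\R^d$, and $\gamma:P\to\R^m$ is a function.
For $s,t\in\R^m$, write $s\le t$ if $s_j\le t_j$ for every $j$, and $s\prec t$ if $s_j<t_j$ for every $j$.
Define
\[
 P_t:=\{p\in P\mid \gamma(p)\le t\}\quad\text{and}\quad U_t:=\{p\in P\mid\gamma(p)\prec t\}.
\]
Balls are closed, and the \emph{offsets} are
\[
 P^{s,\alpha}:=\bigcup_{p\in P_s}\ball(p,\alpha).
\]
For nonempty $\sigma\subseteq P$, let $\gamma(\sigma)$ be the coordinatewise maximum of $\gamma$ on $\sigma$.
Let $\radius(\sigma)$ be the radius of its smallest enclosing ball.

We assume \emph{general position}: no $d+1$ points lie on a hyperplane and no $d+2$ lie on a sphere.
A \emph{sphere function} is a function $g(x)=a\|x\|^2+b^\top x+c$, and $a$ is its \emph{leading coefficient}.
If $g$ is not identically zero, then its zeros in $P$ are affinely independent.
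An affine function can therefore take any prescribed values on them.

\subsection{Multiparameter Persistent Homology}

A \emph{multifiltration} is a family of spaces $(X^{s,\alpha})$, indexed by $\R^m\times[0,\infty)$, that grows with each parameter.
Two multifiltrations are \emph{equivalent} if they are connected by a chain of maps, in either direction, that commute with the inclusions and are homotopy equivalences at every index.
Equivalent multifiltrations have isomorphic persistent homology.

A \emph{filtered complex} is a finite cell complex in which each cell has one \emph{birth time} in $\R^m\times[0,\infty)$, no earlier than the birth times of its faces.
Such complexes are also called one-critical.
The cells born by time $(s,\alpha)$ form a multifiltration.
If it is equivalent to $(P^{s,\alpha})$, we call the complex a \emph{model} of the offsets.
Its \emph{size} is its number of cells.

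In constructing a model, we may assume that each $\gamma_j$ is a bijection onto $\{1,\ldots,n\}$.
Indeed, break ties arbitrarily and replace values by ranks.
A threshold $s_j$ is then replaced by the number of points with $\gamma_j(p)\le s_j$.
This is a monotone change of parameters that preserves the sets $P_s$.
We use ranks everywhere except in Section~\ref{sec:lower}.

\subsection{Nerves and Polytopes}

The \emph{nerve} of a finite family of sets is the simplicial complex of subfamilies with a common point.
The family is a \emph{good cover} of its union if every nonempty intersection is contractible.
We use the following form of the Nerve Theorem.
Suppose each member of the family is a multifiltration of compact semialgebraic sets, and the cover is good at every index.
Then the unions and the nerves are equivalent multifiltrations.
This is the functorial nerve theorem for covers by subcomplexes~\cite{BKRR}, which applies because the sets at any one index can be triangulated simultaneously~\cite{BCR}.

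We also use two facts about the convex hull of $N$ points in $\R^D$, with $D$ fixed.
By the Upper Bound Theorem~\cite{McM}, it has $O(N^{\lfloor D/2\rfloor})$ faces.
If no $D+1$ of the points lie on a hyperplane, randomized incremental construction finds these faces in $O(N\log N+N^{\lfloor D/2\rfloor})$ expected time, accessing the points only through orientation tests~\cite{CS}.

\section{The Delaunay Multifiltration}

We first define the complex and prove that it is a model by passing through a cover of space-time.
We then identify it with the bounded faces of a polyhedron.
Finally, we show that the resulting size bound cannot be improved.

\subsection{Adding Points in Several Orders}

A \emph{witness} for a nonempty set $\sigma\subseteq P$ is a point $y\in\R^d$ such that
\[
 \|y-p\|\le\|y-q\|\quad\text{for all }p\in\sigma\text{ and }q\in U_{\gamma(\sigma)}.
\]
The witnesses form a convex polyhedron $W_\sigma$.
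Let $K$ consist of the sets that have a witness.
Passing to a subset of $\sigma$ only removes constraints, so $K$ is a simplicial complex.
The \emph{Delaunay Multifiltration} is
\[
 K^{s,\alpha}:=\{\sigma\in K\mid\gamma(\sigma)\le s\text{ and }\radius(\sigma)\le\alpha\}.
\]

It will be useful to restate the definition.
We have $\sigma\in K$ if and only if some sphere function $g$ with positive leading coefficient satisfies
\begin{equation}\label{eq:signs}
 g\le0\text{ on }\sigma\quad\text{and}\quad g\ge0\text{ on }U_{\gamma(\sigma)}.
\end{equation}
Given a witness $y$, take $g(x)=\|x-y\|^2-\max_{p\in\sigma}\|p-y\|^2$.
Given $g$, its minimizer is a witness.

For each $j$, let $q_j$ be the vertex of $\sigma$ with the largest value of $\gamma_j$.
Call these vertices the \emph{leaders} of $\sigma$, and let $L$ be the set of them.
One vertex may lead in several coordinates.
Since ranks are distinct, $P_{\gamma(\sigma)}$ is the disjoint union of $U_{\gamma(\sigma)}$ and $L$.
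By~\eqref{eq:signs}, $g$ vanishes on $\sigma\setminus L$.
So a simplex of $K$ consists of a Delaunay simplex of $U_{\gamma(\sigma)}$, possibly empty, and at most $m$ arriving points in a ball that certifies it.
In particular, $K$ has dimension at most $d+m$.
For $m=1$, its $(d+1)$-simplices record the flips of an incremental construction.

\subsection{A Good Filtered Cover}

The \emph{lifted Voronoi cell} of $p$ is
\[
 V_p:=\{(y,t)\in\R^d\times\R^m\mid \gamma(p)\le t\text{ and }\|y-p\|\le\|y-q\|\text{ for all }q\in U_t\}.
\]
It is closed, because a violation by $q$ is described by strict inequalities.
Choose $R$ so that $\ball(0,R)$ contains $P$ and a witness for every simplex of $K$.
The \emph{clipped cell} of $p$ is
\[
 C_p^{s,\alpha}:=\{(y,t,z)\mid (y,t)\in V_p,\ t\le s,\ \|y\|\le R+\alpha,\ z\in\ball(p,\alpha)\}.
\]
Giving the ball its own variable $z$ is what lets us use $\radius(\sigma)$ in the birth time.
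The clipped cells are compact and semialgebraic, and they grow with $s$ and $\alpha$.
Let $C^{s,\alpha}$ be their union.

\begin{lemma}\label{lem:good}
The clipped cells form a good cover of $C^{s,\alpha}$ with nerve $K^{s,\alpha}$.
\end{lemma}
\begin{proof}
Every point $(y,t,z)$ of $\bigcap_{p\in\sigma}C_p^{s,\alpha}$ has $\gamma(\sigma)\le t\le s$.
Lower $t$ along a segment to $\gamma(\sigma)$.
The set $U_t$ only shrinks, so the point stays in the intersection.
Thus the intersection is empty unless $\gamma(\sigma)\le s$, and in that case it deformation retracts onto
\[
 \bigl(W_\sigma\cap\ball(0,R+\alpha)\bigr)\times\{\gamma(\sigma)\}\times\bigcap_{p\in\sigma}\ball(p,\alpha).
\]
This set is convex.
It is nonempty exactly when $\sigma\in K$ and $\radius(\sigma)\le\alpha$.
\end{proof}

\begin{lemma}\label{lem:project}
The projection $(y,t,z)\mapsto z$ is a homotopy equivalence $C^{s,\alpha}\to P^{s,\alpha}$.
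\end{lemma}
\begin{proof}
Suppose $t\le s$ and $z\in P^{t,\alpha}$.
Then $(z,t,z)$ lies in the clipped cell of a point of $P_t$ nearest to $z$, because $U_t\subseteq P_t$.
In particular, $z\mapsto(z,s,z)$ is a section of the projection.
We deform $C^{s,\alpha}$ onto this section in two steps.

First, move $y$ along a segment to $z$.
Let $(y,t,z)\in C_p^{s,\alpha}$ and let $y'$ be on that segment, so $\|y'\|\le R+\alpha$.
The set $Q=P_t\cap\ball(z,\alpha)$ contains $p$.
Let $p'$ be a point of $Q$ nearest to $y'$.
We claim that $(y',t,z)\in C_{p'}^{s,\alpha}$, for which we need $\|y'-p'\|\le\|y'-q\|$ for every $q\in U_t$.
If $q\in Q$, this holds by the choice of $p'$.
Otherwise, $\|z-q\|>\alpha\ge\|z-p\|$ and $\|y-q\|\ge\|y-p\|$.
The points at least as close to $p$ as to $q$ form a halfspace, so
\[
 \|y'-q\|\ge\|y'-p\|\ge\|y'-p'\|.
\]

Second, raise $t$ along a segment to $s$.
The point $z$ remains in $P^{t,\alpha}$, so $(z,t,z)$ remains in $C^{s,\alpha}$ by the first paragraph.
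Both motions are continuous and fix the section.
\end{proof}

\begin{theorem}\label{thm:correct}
The Delaunay Multifiltration is a model of the offsets.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:good} and the Nerve Theorem, $(K^{s,\alpha})$ is equivalent to $(C^{s,\alpha})$.
The projections of Lemma~\ref{lem:project} commute with inclusions, so $(C^{s,\alpha})$ is equivalent to $(P^{s,\alpha})$.
\end{proof}

\subsection{Weights and Time}

The lifted cells need not be convex, so the Upper Bound Theorem does not apply to them directly.
We replace the abrupt arrival of points by a change of weights.
Let $T>1$ be large and set $T_j:=T^{(n+1)^{j-1}}$.
At time $\mu\in(0,\infty)^m$, the squared weighted distance from $y$ to $p$ is
\begin{equation}\label{eq:weights}
 \|y-p\|^2+\sum_{j=1}^m\mu_jT_j^{\gamma_j(p)}.
\end{equation}
As $\mu_j$ decreases, the $j$th terms become negligible one at a time, in the order given by $\gamma_j$.
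Define
\[
 \ell(p):=\bigl(p,\|p\|^2,T_1^{\gamma_1(p)},\ldots,T_m^{\gamma_m(p)}\bigr)
 \quad\text{and}\quad
 H:=\conv\,\ell(P)+\bigl(\{0\}^d\times[0,\infty)^{m+1}\bigr).
\]
The bounded faces of $H$ are the sets minimizing a linear function whose last $m+1$ coefficients are positive.
On $\ell(P)$, such a function is~\eqref{eq:weights} up to positive scaling and an additive constant.
Say that $\sigma$ is \emph{exposed} if $\ell(\sigma)$ is exactly the part of $\ell(P)$ on some bounded face.

\begin{lemma}\label{lem:lift}
For all sufficiently large $T$, a nonempty set $\sigma\subseteq P$ is exposed if and only if $\sigma\in K$.
\end{lemma}
\begin{proof}
There are finitely many sets, so we may fix $\sigma$.
Let $t=\gamma(\sigma)$, let $L=\{q_1,\ldots,q_m\}$ be the leaders, and put $w_j(p)=T_j^{\gamma_j(p)-t_j}$.
As $T\to\infty$, the restriction of $w_j$ to $P_t$ tends to the indicator function of $q_j$.
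At each point outside $P_t$, some $w_j$ tends to infinity.
The set $\sigma$ is exposed exactly when some function
\begin{equation}\label{eq:expose}
 g+\sum_j\nu_jw_j
\end{equation}
is zero on $\sigma$ and positive on $P\setminus\sigma$, where $g$ is a sphere function with positive leading coefficient and every $\nu_j>0$.

Suppose $\sigma\in K$, and take $g$ as in~\eqref{eq:signs}.
By general position, we may add a small affine function to $g$ so that
\[
 g=0\text{ on }\sigma\setminus L,\qquad g<0\text{ on }L,\qquad g>0\text{ on }U_t\setminus\sigma.
\]
Choose $\nu_j>0$ with $\sum_{j:q_j=q}\nu_j=-g(q)$ for each $q\in L$.
Then~\eqref{eq:expose} tends to zero on $\sigma$, to positive limits on $U_t\setminus\sigma$, and to infinity outside $P_t$.
It remains to make it vanish on $\sigma$ exactly.
Consider the linear map taking an affine function $\phi$ and a vector $\nu'\in\R^m$ to the restriction of $\phi+\sum_j\nu'_jw_j$ to $\sigma$.
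Its limit as $T\to\infty$ is onto $\R^\sigma$.
Indeed, $\phi$ can take any values on the affinely independent set $\sigma\setminus L$, and $\nu'$ can then adjust the values on $L$.
So for large $T$ we can cancel the error on $\sigma$ with a correction $(\phi,\nu')$ that tends to zero.
The corrected coefficients satisfy $\nu_j+\nu_j'\ge\nu_j/2$, and the corrected function is still positive on $P\setminus\sigma$.
Thus $\sigma$ is exposed.

Conversely, suppose $\sigma$ is exposed for arbitrarily large $T$.
For each such $T$, scale~\eqref{eq:expose} so that the coefficient vector of $g$ has length one.
Then $|g|\le B$ on $P$ for some $B$ independent of $T$.
Evaluating at $q_j$ gives $\nu_j\le-g(q_j)\le B$.
We have $g\le0$ on $\sigma$.
On $U_t$ we have $w_j\le1/T$, and hence $g\ge-mB/T$.
Along a subsequence, $g$ converges to a nonzero sphere function $g^*$ that satisfies~\eqref{eq:signs} and has nonnegative leading coefficient.
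Choose an affine $\phi$ so that $\|x\|^2+\phi(x)$ vanishes at the zeros of $g^*$ in $P$.
Adding a small positive multiple of this function to $g^*$ preserves all signs on $P$ and makes the leading coefficient positive.
Therefore $\sigma\in K$.
\end{proof}

\subsection{Size Analysis}

\begin{theorem}\label{thm:size}
The Delaunay Multifiltration has size $O(n^{\lceil(d+m)/2\rceil})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lift}, distinct simplices of $K$ give distinct bounded faces of $H$.
These are faces of the convex hull of $n$ points in $\R^{d+m+1}$.
There are $O(n^{\lfloor(d+m+1)/2\rfloor})$ such faces, and $\lfloor(d+m+1)/2\rfloor=\lceil(d+m)/2\rceil$.
\end{proof}

The experiments in~\cite{AKLL} show much slower growth than this bound.
When $m=1$, randomness of the points is enough to force slow growth, even if the function is chosen after seeing them.
The following theorem is proved in Appendix~\ref{sec:cover}.

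\begin{theorem}\label{thm:random}
Let $P$ consist of $n$ independent uniform points in $[0,1]^d$.
With probability tending to one, the Delaunay Multifiltration has size $O(n\log^{\lceil(d+1)/2\rceil}n)$ simultaneously for all $\gamma:P\to\R$.
\end{theorem}

\subsection{Why no model is smaller}\label{sec:lower}

Call a nonempty set $\sigma\subseteq P$ \emph{isolated} if no other subset has the same pair $(\gamma(\sigma),\radius(\sigma))$.
Let $\chi$ denote the Euler characteristic.

\begin{lemma}\label{lem:euler}
Let $M$ be a filtered complex with $\chi(M^{s,\alpha})=\chi(P^{s,\alpha})$ for all $(s,\alpha)$.
Then $M$ has at least as many cells as there are isolated sets.
\end{lemma}
\begin{proof}
For each birth time $b$, let $N_M(b)$ be the sum of $(-1)^{\dim c}$ over the cells $c$ born at $b$.
Let $N_P(b)$ be the sum of $(-1)^{|\sigma|-1}$ over the sets with $(\gamma(\sigma),\radius(\sigma))=b$.
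By the Nerve Theorem for balls and the hypothesis, $\sum_{b\le a}N_M(b)=\sum_{b\le a}N_P(b)$ for every $a$.
Both functions have finite support.
If they differed, a minimal $a$ at which they differ would contradict this identity.
Each isolated set gives its own $b$ with $N_P(b)=\pm1$, so $M$ has a cell born there.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $k=\lceil(d+m)/2\rceil$.
For all sufficiently large $n$, there are $n$ points in general position in $\R^d$ and a function to $\R^m$ for which every model has size at least $\lfloor n/k\rfloor^k$.
The same holds for every filtered complex with the Euler characteristics of the offsets.
\end{theorem}
\begin{proof}
If $d=m=1$, give the points distinct values, so that all singletons are isolated.
Otherwise, let $N=\lfloor n/k\rfloor$.
We build $k$ groups of $N$ points so that every choice of one point per group is isolated.
Leftover points receive values larger than all others and play no role.
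The groups are $k_1$ \emph{arcs}, $k_2$ \emph{rays}, and $k_3$ \emph{staircases}, where
\[
 (k_1,k_2,k_3)=\begin{cases}
 ((d+1)/2,\ 0,\ \lfloor m/2\rfloor)&\text{if $d\ge3$ is odd,}\\
 (d/2,\ 1,\ \lfloor(m-1)/2\rfloor)&\text{if $d$ is even,}\\
 (0,\ 2,\ \lfloor m/2\rfloor-1)&\text{if $d=1$.}
 \end{cases}
\]
Put $r=k_1+k_2$.
In each case, $r\ge2$, $r+k_3=k$, $(r-1)+k_1=d$, and $k_2+2k_3\le m$.

Let $v_1,\ldots,v_r$ be unit vectors forming a regular simplex centered at the origin in $\R^{r-1}$.
Let $e_1,\ldots,e_{k_1}$ be an orthonormal basis of the remaining dimensions.
For small $\eta>0$ and $u\in\{1,\ldots,N\}$, the arcs and rays consist of the points
\[
 p_i(u)=\begin{cases}
 \bigl(1-\frac{r-1}{2r}\eta^2u^2\bigr)v_i+\eta u\,e_i&\text{if }i\le k_1,\\[2pt]
 (1-\eta^2u)\,v_i&\text{if }k_1<i\le r.
 \end{cases}
\]
The staircases consist of any distinct points in $\ball(0,1/2)$.
Each ray owns one coordinate of $\gamma$, in which its $u$th point has value $u$.
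Each staircase owns two coordinates, in which its $u$th point has values $u$ and $N+1-u$.
All other values on the groups are zero.

Let $\sigma$ contain the point with index $u_i$ from group $i$, for every $i$, and let $\tau=\{p_i(u_i)\mid i\le r\}$.
The set $P_{\gamma(\sigma)}$ consists of all arc points, the ray points with $u\le u_i$, and the chosen staircase points.

We now let $\eta\to0$ with $N$ fixed.
The squared edge lengths of $\tau$ differ from those of the regular simplex by $O(\eta^2)$.
Let $c$ be the circumcenter of $\tau$ in its affine hull.
Its barycentric coordinates are smooth functions of the squared edge lengths, so they equal $1/r+O(\eta^2)$.
They are positive, and thus the circumball $B$ centered at $c$ is the smallest ball enclosing $\tau$.
Moreover,
\[
 c^\top v_i=O(\eta^2)\quad\text{and}\quad c^\top e_i=\eta u_i/r+O(\eta^3).
\]
On an arc, $\|p_i(u)\|^2=1+\eta^2u^2/r+O(\eta^4)$.
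On a ray, $\|p_i(u)\|^2=1-2\eta^2u+O(\eta^4)$.
Expanding gives
\[
 \|c-p_i(u)\|^2-\|c-p_i(u_i)\|^2=\begin{cases}
 \eta^2(u-u_i)^2/r+O(\eta^4)&\text{on an arc,}\\
 2\eta^2(u_i-u)+O(\eta^4)&\text{on a ray.}
 \end{cases}
\]
So for small $\eta$, every point of $P_{\gamma(\sigma)}\setminus\sigma$ is strictly outside $B$.
The staircases are strictly inside $B$, because $B$ tends to the unit ball.
Hence $B$ is the smallest ball enclosing $\sigma$, and $B\cap P_{\gamma(\sigma)}=\sigma$.

These conclusions come from strict inequalities, so they survive a small perturbation of the points.
Choose one that achieves general position and gives distinct circumradii to all affinely independent sets of two or more points.
This is possible because squared circumradii are rational functions of the coordinates.
Different sets give different functions, since one of the two depends on a point that the other omits.

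Suppose $\sigma'$ has the same values of $\gamma$ and $\radius$ as $\sigma$.
Its smallest enclosing ball is the circumball of an affinely independent subset, and that subset must be $\tau$.
Thus $\tau\subseteq\sigma'\subseteq B\cap P_{\gamma(\sigma)}=\sigma$.
Since $\gamma(\sigma')=\gamma(\sigma)$, the set $\sigma'$ also contains the chosen staircase points.
So $\sigma'=\sigma$.
There are therefore at least $N^k$ isolated sets, and Lemma~\ref{lem:euler} applies.
\end{proof}

\section{Efficient Construction}

Building a triangulation for every choice of thresholds would repeat much of the work.
Instead, we compute $H$ once.
Its coordinates are enormous, but they never need to be written down.

\subsection{Why the weights don't need to be computed}

Consider the $n$ vectors $(1,\ell(p))\in\R^{d+m+2}$, together with the unit vectors along the last $m+1$ coordinates.
Call these the \emph{generators}.
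They span the cone over $H$.
The bounded faces of $H$ correspond to the faces of this cone that contain none of the unit vectors.

\begin{lemma}\label{lem:predicate}
For sufficiently large $T$, any $d+m+2$ generators have a nonzero determinant.
Its sign can be found with $O(1)$ comparisons of ranks and one orientation or in-sphere test on $P$.
\end{lemma}
\begin{proof}
Write the generators as rows.
Expanding along a unit vector deletes its row and column.
The remaining rows come from points.
The remaining columns are those of $1$ and $p$, possibly that of $\|p\|^2$, and those of $T_j^{\gamma_j(p)}$ for $j$ in some set $J$.
Expand along the columns in $J$.
There is one term for each assignment of distinct rows $p_j$ to the indices $j\in J$.
Up to a known sign, it equals
\[
 T^{\sum_{j\in J}\gamma_j(p_j)(n+1)^{j-1}}
\]
times the orientation or in-sphere determinant of the unassigned points.
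That determinant is nonzero by general position.
The exponents are distinct, as one sees by writing them in base $n+1$.
So the term with the largest exponent determines the sign.
To find it, go through $J$ in decreasing order and assign to $j$ the unused point of highest rank in $\gamma_j$.
\end{proof}

\subsection{The Full Algorithm}

First, sort $P$ by each coordinate of $\gamma$ to obtain the ranks.
Next, intersect the cone with the hyperplane on which the first coordinate and the last $m+1$ coordinates sum to one.
This rescales each generator by a positive factor and gives $n+m+1$ points in a space of dimension $d+m+1$.
Compute their convex hull by randomized incremental construction, answering each orientation test with Lemma~\ref{lem:predicate}.
Finally, output each face that contains none of the unit vectors, with birth time $(\gamma(\sigma),\radius(\sigma))$.
The original values of $\gamma$ are used in this last step.

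\begin{theorem}\label{thm:time}
On a real RAM, the Delaunay Multifiltration can be constructed in expected time $O(n\log n+n^{\lceil(d+m)/2\rceil})$.
\end{theorem}
\begin{proof}
The output is correct by Lemma~\ref{lem:lift}.
By Lemma~\ref{lem:predicate}, no $d+m+2$ of the rescaled generators lie on a hyperplane, and each orientation test takes constant time.
So the hull is found within the stated bound.
Each simplex has at most $d+m+1$ vertices, and thus its birth time takes constant time to compute.
\end{proof}

\section{Conclusion}

The worst-case size of a smallest model for the offsets of $n$ points in general position in $\R^d$, filtered by $m$ functions, is $\Theta(n^{\lceil(d+m)/2\rceil})$.
Each additional function costs as much as one additional dimension of space.
A model of this size can be read from a single convex hull.

Our lower bound concerns exact models with one birth time per cell.
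It leaves open how much can be saved by approximating the radius, as sparse filtrations do.
We also do not know the correct power of the logarithm in Theorem~\ref{thm:random}.

\appendix
\section{Covering Lemmas}\label{sec:cover}

This appendix proves Theorem~\ref{thm:random}.
Let $m=1$, $P\subset[0,1]^d$, $D=d+1$, and $\hat x=(x,\|x\|^2)\in\R^D$.
By Lemma~\ref{lem:predicate}, the lower hull of the points $(\hat p,T^{\gamma(p)})$ projects to a triangulation $\mathcal T$ of $\conv\,\hat P$.
By Lemma~\ref{lem:lift}, $K$ is a subcomplex of $\mathcal T$.
So it suffices to count the $D$-simplices of $\mathcal T$.
All constants below depend only on $d$.

Define the \emph{depth} of a point $y=(x,\xi)\in\R^D$ to be $h(y)=\xi-\|x\|^2$, a concave function, and let $\Omega=\{h\ge0\}$.
Let $f:\R^D\to\R$ be the maximum of the affine functions defining the lower hull, plus the distance to $\conv\,\hat P$.
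It is convex.
For $y$ in the interior of $\Omega$ and $\theta\ge0$, put
\[
 A(y,\theta):=\{z\mid y\pm z\in\Omega\text{ and }f(y+z)+f(y-z)-2f(y)\le\theta\}.
\]
This set is compact, convex, and symmetric, and it grows with $\theta$.
Convexity of $f$ gives $A(y,\lambda\theta)\subseteq\lambda A(y,\theta)$ for $\lambda\ge1$.
Together with $A(y,0)=\bigcap_{\theta>0}A(y,\theta)$, this shows that its volume is continuous in $\theta$.
For large $\theta$, it equals $(\Omega-y)\cap(y-\Omega)$, which has volume $c_d\,h(y)^{1+d/2}$ for a constant $c_d>0$.

Call $y+\frac18A(y,\theta)$ the \emph{core} of $A(y,\theta)$.
By concavity, depths in the core lie between $\frac78h(y)$ and $\frac98h(y)$.

\begin{lemma}\label{lem:engulf}
If $w\in y+\frac18A(y,\theta)$, then $\frac14A(y,\theta)\subseteq A(w,\theta)\subseteq4A(y,\theta)$.
\end{lemma}
\begin{proof}
Write $A=A(y,\theta)$, and first assume only that $w\in y+\frac12A$.
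Subtract from $f$ a supporting affine function at $y$, so that $0\le f\le\theta$ on $y+A$.
For $z\in\frac12A$, both points $w\pm z$ lie in $y+A$, so $z\in A(w,2\theta)$.
Thus $\frac14A\subseteq A(w,\theta)$.
If $w\in y+\frac18A$, this inclusion gives $y\in w+\frac12A(w,\theta)$.
Repeating the argument with $y$ and $w$ exchanged gives the second inclusion.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $v=(\log n)/n$ with $n$ large.
For every $\gamma$, there are $O(n)$ sets in $\R^d$, each of volume $O(v)$ and each defined by one polynomial inequality of degree at most four, with the following property.
All but $O(n)$ of the $D$-simplices of $\mathcal T$ have their vertices lifted from points in a single one of these sets.
\end{lemma}
\begin{proof}
For a $D$-simplex $\sigma$ of $\mathcal T$, let $y_\sigma$ be its centroid and $h_\sigma=h(y_\sigma)$.
We have
\[
 A(y_\sigma,0)=(\sigma-y_\sigma)\cap(y_\sigma-\sigma)\supseteq\tfrac1D(\sigma-y_\sigma).
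\]
Also, $h_\sigma$ is the mean squared distance of the corresponding points of $P$ from their average, so $h_\sigma\le d$.
If $c_dh_\sigma^{d/2}\le v$, those points have diameter $O(v^{1/d})$.
All such simplices are handled by $O(1/v)$ balls of volume $O(v)$.

For each remaining $\sigma$, let $\theta_\sigma\ge0$ be least such that $A_\sigma:=A(y_\sigma,\theta_\sigma)$ has volume at least $vh_\sigma$.
The cores of these sets lie in a region with bounded first $d$ coordinates and with depth between constant multiples of $v^{2/d}$ and $1$.
Under the measure $dy/h(y)$, this region has mass $O(\log n)$, and each core has mass at least a constant times $v$.
So any family of disjoint cores has $O(n)$ members.
If $\theta_\sigma=0$, the core lies in the interior of $\sigma$.
There are therefore $O(n)$ such simplices, and they are the exceptions.

For the others, $\vol\,A_\sigma=vh_\sigma$.
Choose a maximal family of them with disjoint cores.
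The core of any such $\sigma$ meets the core of a chosen $\tau$ at some point $w$.
Then $h_\sigma$ and $h_\tau$ agree up to a constant factor.
The sets $A(w,\theta_\sigma)$ and $A(w,\theta_\tau)$ are nested, and Lemma~\ref{lem:engulf} shows that their volumes agree up to a constant factor.
By John's theorem, two nested symmetric convex bodies of comparable volume each lie in a constant dilate of the other.
Applying Lemma~\ref{lem:engulf} again gives $A_\sigma\subseteq CA_\tau$.
Since $\sigma\subseteq y_\sigma+DA_\sigma$ and the cores meet, $\sigma\subseteq y_\tau+C'A_\tau$.
Enclose this last set in an ellipsoid $E_\tau$ of volume $O(vh_\tau)$.

The set $S_\tau=\{x\in\R^d\mid\hat x\in E_\tau\}$ is defined by a polynomial inequality of degree four.
Write $y_\tau=(x_\tau,\xi_\tau)$.
The ellipsoid contains the cone from $y_\tau$ over $\{\hat x\mid x\in S_\tau\}$.
The point $y_\tau$ lies at height $h_\tau+\|x-x_\tau\|^2$ above the tangent plane of the paraboloid at $\hat x$, so this cone has volume
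\[
 \frac1D\int_{S_\tau}\bigl(h_\tau+\|x-x_\tau\|^2\bigr)\,dx\ \ge\ \frac{h_\tau}{D}\,\vol\,S_\tau.
\]
Hence $\vol\,S_\tau=O(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The points are almost surely in general position.
Sets defined by one polynomial inequality of degree at most four have bounded VC dimension.
The relative Vapnik--Chervonenkis inequality~\cite{BBL} says that, with probability at least $1-1/n$, every such set $S$ contains $O(n\,\vol(S)+\log n)$ points of $P$.
This event does not depend on $\gamma$.
On it, each set from Lemma~\ref{lem:cover} contains $O(\log n)$ points.
The $D$-simplices of $\mathcal T$ supported on those points are facets of the convex hull of their lifts to $\R^{d+2}$.
By the Upper Bound Theorem, there are $O(\log^{\lceil(d+1)/2\rceil}n)$ of them.
Summing over the $O(n)$ sets and adding the $O(n)$ exceptions completes the proof.
\end{proof}

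\end{document}
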